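\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S^{N-1}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\fn}{\mathfrak n}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Liouville theorems for anisotropic Lane--Emden equations]{The sharp Liouville exponent for anisotropic nonlocal Lane--Emden equations}
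\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nonnegative solutions of $(-\Delta)^s_au=u^p$ in $\R^N$, where $(-\Delta)^s_a$ is a symmetric anisotropic fractional Laplacian with positive symbol and $p$ is below the Sobolev exponent. We prove that the Liouville theorem holds for all such operators with smooth symbol if and only if $(N-1-2s)p\le N-1$. Thus the Gidas--Spruck theorem extends to the whole class if $N\le 2+2s$, and it is false in every higher dimension. The kernels in the counterexamples change sign. For kernels which are symmetric and decreasing in each coordinate, we prove the Liouville theorem in the full subcritical range and in all dimensions.
\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge2$, $s\in(0,1)$ and $p>1$. The subject of this paper is the Lane--Emden equation
\begin{equation}\label{eq:main}
(-\Delta)^s_au=u^p,\qquad u\ge0\qquad\text{in }\R^N
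\end{equation}
for the anisotropic fractional Laplacian
\[
(-\Delta)^s_a\vp(x)=PV\!\int_{\R^N}(\vp(x)-\vp(x+y))\,k_a(y)\,dy,\qquad k_a(y)=\frac{a(y/|y|)}{|y|^{N+2s}}.
\]
We call a real function $a\in L^\infty(\Sp)$ \emph{admissible} if it is even and the symbol
\begin{equation}\label{eq:symbol}
m(\xi)=\int_{\R^N}(1-\cos\xi\cdot y)\,k_a(y)\,dy=c_s\int_{\Sp}|\xi\cdot\theta|^{2s}a(\theta)\,d\theta
\end{equation}
is positive for $\xi\ne0$. This is the ellipticity condition of Fall and Weth \cite{FW}. It allows $a$ to change sign, and it holds whenever $a\ge0$, $a\not\equiv0$, which is the case of symmetric stable processes. By a \emph{solution} of \eqref{eq:main} we mean a continuous function $u\ge0$ with $\int u(x)(1+|x|)^{-N-2s}dx<\infty$ which satisfies the equation in the sense of distributions. No decay, symmetry or finiteness of the energy is assumed.

Under a regularity assumption on $a$, it is shown in \cite{FW} that entire solutions of the linear equation $(-\Delta)^s_au=0$ are affine. The linear theory has since been developed much further, see e.g. \cite{ADEJ,GK}. It is natural to ask whether the basic nonlinear Liouville theorem is equally insensitive to anisotropy. If $a$ is constant, then \eqref{eq:main} has only the trivial solution for
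\[
1<p<p_S:=\frac{N+2s}{N-2s},
\]
whereas a multiple of $(1+|x|^2)^{s-N/2}$ is a solution for $p=p_S$, see \cite{CLO,Li,ZCCY}. This is the fractional version of the theorem of Gidas and Spruck \cite{GS}, on which the blow-up method for a priori bounds is based. The proofs use the Kelvin transform, which is not available for general $a$. To our knowledge, nonexistence for general $a$ without conditions at infinity was known only for $p\le\frac N{N-2s}$, where test functions exclude supersolutions as well, see \cite{BDG} for nonnegative $a$.

Our main result shows that the relevant exponent for the anisotropic class is
\[
p_*:=\frac{N-1}{N-1-2s}\quad\text{if }N>1+2s,\qquad p_*:=\infty\quad\text{otherwise.}
\]

\begin{Theorem}\label{th:main}
Let $1<p<p_S$.
\begin{itemize}
\item[(i)] Suppose that $p\le p_*$. Let $a$ be admissible, and assume that $a$ is Lipschitz if $s\le\frac14$. Then $u\equiv0$ is the only solution of \eqref{eq:main}.
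\item[(ii)] Suppose that $p>p_*$. Then there is an admissible $a\in C^\infty(\Sp)$ for which \eqref{eq:main} has a bounded and strictly positive solution. This solution is periodic in $x_N$ and tends to zero as $|(x_1,\dots,x_{N-1})|\to\infty$.
\end{itemize}
\end{Theorem}

Since $p_S\le p_*$ is equivalent to $N\le2+2s$, we obtain the following consequence.

\begin{Corollary}
Equation \eqref{eq:main} has only the trivial solution for all $p\in(1,p_S)$ and all smooth admissible $a$ if and only if $N=2$, or $N=3$ and $s\ge\frac12$.
\end{Corollary}

\begin{Remark}\label{rem:sign}
Part (ii) has no counterpart for $s=1$, since every operator $-\operatorname{div}(A\nabla)$ with constant $A>0$ is the Laplacian in suitable coordinates. The functions $a$ constructed in (ii) change sign. We do not decide whether, for $p_*<p<p_S$, a nontrivial solution can exist with $a\ge0$.
\end{Remark}

Our second result excludes such solutions for a large class of positive kernels. We say that a function on $\R^N\setminus\{0\}$ is \emph{coordinatewise decreasing} if it is even in each variable $y_i$ and nonincreasing in each $|y_i|$.

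\begin{Theorem}\label{th:mono}
Let $a$ be admissible, and suppose that $k_a$ is coordinatewise decreasing. If $1<p<p_S$, then $u\equiv0$ is the only solution of \eqref{eq:main}.
\end{Theorem}

This applies in every dimension to $k_a(y)=\|y\|^{-N-2s}$, where $\|\cdot\|$ is any norm which is invariant under sign changes of the coordinates.

We now comment on the proofs and on related work. For $s=1$ we have $p_*=\frac{N-1}{N-3}$. This exponent appears in the work of Quittner and Souplet \cite{QS} on gradient systems, as the limit of the method of Serrin--Zou \cite{SZ} and Souplet \cite{So}, in which the Pohozaev identity is used on well-chosen spheres. The proof of Theorem~\ref{th:main}(i) is in the same spirit. We replace the spheres by a cut-off function which is constant on each small ball where $u^p$ has large mass, and we estimate the errors by Hedberg's argument \cite{He}. Part (ii) shows that in the present setting the exponent $p_*$ is a true threshold.

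For Theorem~\ref{th:main}(ii), we let $1/m$ have peaks in many thin cones around generic directions. On rapidly oscillating functions, the operator then acts as if there were a large number $J$ of additional periodic variables. A solution can concentrate in these variables while its mean remains small. The assumption $p>p_*$ allows this mean to decay like the Riesz kernel of $\R^{N-1}$. The difficulties come from homogeneity, which ties each frequency to all of its multiples, and from the requirement $u>0$. We use the tensorization of $L^{q'}\to L^q$ norms \cite{Be}, two-scale convergence \cite{Al,Ng} and the nonlinear power method \cite{Bo}.

Theorem~\ref{th:mono} rests on an inequality for pairs of parallel intervals. The idea is taken from the recent proof of the Lane--Emden conjecture \cite[Section~4]{OAI}, where it is applied to the Newton kernel in nearly radial directions. It is related to continuous Steiner symmetrization \cite{Br}. In our case only the $N$ coordinate directions are available, and a concave cut-off function makes them sufficient.

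Section~\ref{sec:non} contains a priori estimates and the proof of Theorem~\ref{th:main}(i). The solutions in Theorem~\ref{th:main}(ii) are constructed in Section~\ref{sec:ex}, and Theorem~\ref{th:mono} is proved in Section~\ref{sec:mono}.

Throughout, we write $\cL=(-\Delta)_a^s$, $\la x\ra=(1+|x|^2)^{1/2}$, $\widehat g(\xi)=\int e^{-ix\cdot\xi}g\,dx$ and
\[
\alpha=2s,\qquad q=p+1,\qquad\beta=\frac{\alpha}{p-1}.
\]
A prime denotes the conjugate exponent, and $\cM$ is the Hardy--Littlewood maximal operator. We fix a smooth function $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. The condition $p<p_S$ is equivalent to each of the inequalities
\begin{equation}\label{eq:sub}
\beta q>N,\qquad c_*:=\frac Nq-\frac{N-\alpha}2>0.
\end{equation}

\section{Liouville theorem below the threshold}\label{sec:non}

In this section $a$ is admissible, and constants depend only on $N,s,p,a$ unless indicated otherwise. For a solution $u$ we put $f=u^p$ and $f(A)=\int_Af$. The functions $R^\beta u(x_0+R\,\cdot)$ are again solutions. We use the estimate
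\begin{equation}\label{eq:FW}
|\cL\vp(x)|\le C\la x\ra^{-N-\alpha}\sup_{y\in\R^N}\la y\ra^{N+\alpha}\bigl(|\vp|+|\nabla\vp|+|\nabla^2\vp|\bigr)(y)
\end{equation}
from \cite[Lemma 2.1]{FW}. The first lemma is a form of Wiener's lemma, a tool which is also central in \cite{GK}.

\begin{Lemma}\label{lem:green}
There is an even function $G\in C(\R^N\setminus\{0\})$, homogeneous of degree $\alpha-N$, with $\widehat G=1/m$. If $s>\frac14$ or if $a$ is Lipschitz, then $G\in C^1(\R^N\setminus\{0\})$.
\end{Lemma}

\begin{proof}
Choose radial $\psi,\psi_1\in C_c^\infty(\R^N\setminus\{0\})$ with $\int_0^\infty\psi(t\xi)\frac{dt}t=1$, $0\le\psi_1\le1$ and $\psi_1=1$ on $\operatorname{supp}\psi$. Let $M$ be the maximum of $m$ on $\operatorname{supp}\psi_1$, and define $h$ by $\widehat h=\psi_1(1-m/M)$. Then $\|\widehat h\|_\infty<1$. By \eqref{eq:FW}, the norm $\|h\|_{(\mu)}:=\sup\la x\ra^{N+\mu}|h(x)|$ is finite for $\mu=\alpha$. If $a$ is Lipschitz, it is finite for $\mu=\alpha+1$, because $\check\psi_1$ has integral zero. We have
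\[
\|h_1*h_2\|_{(\mu)}\le C\bigl(\|h_1\|_1\|h_2\|_{(\mu)}+\|h_1\|_{(\mu)}\|h_2\|_1\bigr).
\]
Taking $h_1=h_2=h^{*j}$, we see that the spectral radius of $h$ for $\|\cdot\|_{(\mu)}$ is at most its spectral radius in $L^1$, which is $\|\widehat h\|_\infty$. Hence $g=M^{-1}\sum_{j\ge0}\check\psi*h^{*j}$ and all its derivatives are $O(\la x\ra^{-N-\mu})$, and $\widehat g=\psi/m$. Put
\[
G(x)=\int_0^\infty t^{\alpha-N}g(x/t)\,\frac{dt}t .
\]
This function has the required properties, and we may differentiate under the integral for $x\neq0$ if $\alpha+\mu>1$.
\end{proof}

\begin{Lemma}\label{lem:mass}
Every solution satisfies $u=G*f$. Moreover, for $x\in\R^N$ and $R>0$,
\begin{equation}\label{eq:mass}
R^{\alpha-N}f(B_R(x))\le C\min\{R^{-\beta},\cM u(x)\},\qquad\int_{|x-y|>R}\frac{f(y)\,dy}{|x-y|^{N-\alpha}}\le CR^{-\beta}.
\end{equation}
\end{Lemma}

\begin{proof}
Let $\vp=\la x\ra^{-N-\alpha}$. We test the equation with $\vp\,\chi(|x|/T)$ and let $T\to\infty$. By \eqref{eq:FW},
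\[
\int f\vp\le C\int u\vp\le C\min\Bigl\{\Bigl(\int f\vp\Bigr)^{1/p},\cM u(0)\Bigr\},
\]
where the middle term is finite. Scaling gives the first estimate in \eqref{eq:mass}, and a dyadic sum gives the second. By H\"older's inequality, the mean of $u$ over a ball of radius $R$ is at most $CR^{-\beta}$.

By \eqref{eq:FW} and dominated convergence, we may now test the equation with translates of $g_t=t^{-N}g(\cdot/t)$, with $g$ as in the previous proof. Since $\cL g=\check\psi$, this yields $(\check\psi)_t*u=t^\alpha g_t*f$. We integrate over $(\eps,T)$ with respect to $dt/t$. The left side becomes $\Phi_\eps*u-\Phi_T*u$, where $\Phi$ is a Schwartz function with integral one. It tends to $u$ as $\eps\to0$ and $T\to\infty$. The right side tends to $G*f$ by \eqref{eq:mass}.
\end{proof}

For a bounded solution we put $E(u)=\sup_x\int_{B_1(x)}u^q$.

\begin{Lemma}\label{lem:red}
Let $p<p_S$. Suppose that there is $C_0$ such that every bounded solution satisfies
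\begin{equation}\label{eq:goal}
\int_{B_1}u^q\le\tfrac12E(u)+C_0.
\end{equation}
Then $u\equiv0$ is the only solution of \eqref{eq:main}.
\end{Lemma}

\begin{proof}
By translation, $E(u)\le2C_0$ for every bounded solution. By scaling, $\int_{B_R}u^q\le2C_0R^{N-\beta q}$, so $u\equiv0$ by \eqref{eq:sub}.

Now let $u\not\equiv0$ be any solution. We use the usual doubling argument. Let $x_R$ maximize $(R-|x|)^\beta u(x)$ on $\overline{B_R}$, and put $\ell=u(x_R)^{-1/\beta}$. The solutions $u_R=\ell^\beta u(x_R+\ell\,\cdot)$ satisfy $u_R(0)=1$, and $u_R\le2^\beta$ on balls which exhaust $\R^N$ as $R\to\infty$. They are locally equicontinuous by Lemma~\ref{lem:mass}, since $G\in L^1_{loc}$. Their tails are uniformly small by \eqref{eq:mass}. So a subsequence converges to a nontrivial bounded solution, which is impossible.
\end{proof}

Put $\gamma=N-\alpha-\beta$. Then $f(B_R(x))\le CR^\gamma$, and $p\le p_*$ is equivalent to $\gamma\le1$. Given $\eps,r_0>0$, we call an open ball $B_r(x)$ \emph{heavy} if $r\le r_0$ and $f(B_r(x))>\eps r^\gamma$.

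\begin{Lemma}\label{lem:cut}
Let $\gamma\le1$ and $\eps>0$. There is $r_0>0$ with the following property. For every solution there is a $100$-Lipschitz function $\phi:\R^N\to[0,1]$ which equals $1$ on $B_1$, vanishes outside $B_2$, and is constant on each heavy ball.
\end{Lemma}

\begin{proof}
Let $\cU$ be the union of the heavy balls. Let $D(x)$ be the infimum, over polygonal paths from $\overline{B_1}$ to $x$, of the length of the part of the path outside $\cU$. The function $\phi=(1-100D)_+$ has the required properties if $D\ge\frac1{100}$ outside $B_2$.

Suppose then that a path from $\overline{B_1}$ to $\R^N\setminus B_2$ has length less than $\frac1{100}$ outside $\cU$. Let $r_0\le\rho\le\frac1{100}$, and choose points $x_i$ on the path with $|x_i|=1+3i\rho$, $1\le i\le\frac1{4\rho}$. The balls $B_\rho(x_i)\subset B_2$ are disjoint. So for at least $\frac1{10\rho}$ indices $i$, the path has length less than $\rho/2$ in $B_\rho(x_i)\setminus\cU$. For these $i$, the image of $\cU\cap B_\rho(x_i)$ under $x\mapsto|x-x_i|$ has measure at least $\rho/2$. By Vitali's lemma, there are disjoint heavy balls in $B_{3\rho}(x_i)$ whose radii add up to at least $\rho/20$. Hence
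\[
f(B_{3\rho}(x_i))\ge\eps\,r_0^{\gamma-1}\rho/20.
\]
If $\gamma<1$, this contradicts \eqref{eq:mass} for $\rho=\frac1{100}$ and small $r_0$.

If $\gamma=1$, then \eqref{eq:mass} shows that $\cM u>c\eps\rho^{-\beta}$ on these balls $B_\rho(x_i)$. Their total measure is at least $c\rho^{N-1}=c\rho^{\beta p}$. As this holds for all $\rho\in[r_0,\frac1{100}]$, we get
\[
\int_{B_2}(\cM u)^p\ge c\,\eps^p\log\frac1{100r_0}.
\]
The left side is at most $C$ by \eqref{eq:mass} and the maximal theorem. This is again impossible for small $r_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(i) (completed)]
Let $u$ be a bounded solution, and put $G^r=(1-\chi(|\cdot|/r))G$. By \eqref{eq:mass}, $G^r*f$ is Lipschitz. Since $\|G-G^r\|_1\le Cr^\alpha$, we have
\[
\|u(\cdot+h)-u\|_\infty\le Cr^\alpha\|u\|_\infty^{p-1}\|u(\cdot+h)-u\|_\infty+C_r|h|.
\]
Taking $r$ small, we see that $u$ and $f$ are Lipschitz. Consequently, $\nabla G^r*f\to\nabla u$ in $L^\infty$ as $r\to0$.

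Let $\eps>0$, take $r_0$ and $\phi$ from Lemma~\ref{lem:cut}, and put $V(x)=x\phi(x)$. We symmetrize the integral $\int fV\cdot(\nabla G^r*f)$ and let $r\to0$. Dominated convergence gives
\[
-\frac1q\int u^q\operatorname{div}V=\frac12\iint f(x)f(y)\,(V(x)-V(y))\cdot\nabla G(x-y)\,dx\,dy.
\]
We insert $2(V(x)-V(y))=(\phi(x)+\phi(y))(x-y)+(\phi(x)-\phi(y))(x+y)$ and use $z\cdot\nabla G(z)=(\alpha-N)G(z)$. The result is
\begin{equation}\label{eq:poh}
c_*\int\phi\,u^q=-\frac1q\int u^q\,x\cdot\nabla\phi-\frac14\iint f(x)f(y)(\phi(x)-\phi(y))\,(x+y)\cdot\nabla G(x-y)\,dx\,dy.
\end{equation}
Let $r(x)$ be the supremum of the radii of the heavy balls centred at $x$, with $r(x)=0$ if there are none. Put
\[
w(x)=\int_{|x-y|\ge r(x)}|x-y|^{\alpha-N}f(y)\,dy.
\]
If $r(x)>0$, then $\nabla\phi(x)=0$. If $r(x)=0$, then $u(x)\le Cw(x)$. In the double integral we may assume by symmetry that $x\in B_2$. Then $|\phi(x)-\phi(y)||x+y|$ is at most $C|x-y|$, and it vanishes for $|x-y|<r(x)$. So the right side of \eqref{eq:poh} is at most $C\int_{B_2}fw$.

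No ball $B_\rho(x)$ with $\rho>r(x)$ is heavy. Using \eqref{eq:mass} for $\rho>r_0$, we find that
\[
w(x)\le C\int_0^\infty\min\{\rho^\alpha\cM f(x),\eps\rho^{-\beta}\}\frac{d\rho}\rho+Cr_0^{-\beta}\le C\eps^{1/p'}(\cM f(x))^{1/p}+C_\eps.
\]
Since $f^{q'}=u^q$, the maximal theorem gives $\int_{B_2}(\cM f)^{q'}\le C(E(u)+1)$. Therefore
\[
c_*\int_{B_1}u^q\le C\eps^{1/p'}E(u)+C_\eps .
\]
For small $\eps$ this implies \eqref{eq:goal}, and Lemma~\ref{lem:red} finishes the proof.
\end{proof}

\section{Subcritical solutions above the threshold}\label{sec:ex}

In this section $p_*<p<p_S$ and $n=N-1$. Thus $n>\alpha$, and with $\sigma=1-\frac2q$ we have
\begin{equation}\label{eq:range}
\sum_{z\in\Z^n}\la z\ra^{(\alpha-n)p}<\infty,\qquad\kappa:=\alpha-N\sigma>0.
\end{equation}
We fix $\varrho$ with $\frac q2<\varrho<\frac N{N-\alpha}$. Then $\sigma<1/\varrho'<\alpha/N$ and $\varrho<q$. We shall choose a large integer $J$, then a small $\eps>0$, and finally a large $\lambda$. Constants $C$ are independent of all three, and constants $C_J$ are independent of $\eps$ and $\lambda$.

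Let $\T=\R/2\pi\Z$. All tori carry the normalized Haar measure. For a function $h$ on a torus, $\|h\|_*$ is the norm of convolution with $h$ from $L^{q'}$ to $L^q$. On a product $Y=\R^n\times Z$ with a torus $Z$, we denote the first variable by $y$ and put
\[
Y_z=(z+[0,1)^n)\times Z,\qquad\|f\|_{i,j}=\bigl\|(\|f\|_{L^j(Y_z)})_{z\in\Z^n}\bigr\|_{\ell^i},\qquad\|H\|_{\exp}=\|e^{|y|}H\|_{L^\varrho(Y)}.
\]
We let $\fn_z(H)$ be the norm of convolution with $H$ from $L^{q'}(Y_0)$ to $L^q(Y_z)$, so that
\begin{equation}\label{eq:block}
\|H*f\|_{L^q(Y_z)}\le\sum_{z'}\fn_{z-z'}(H)\|f\|_{L^{q'}(Y_{z'})}.
\end{equation}
The norm $\|H\|_{\exp}$ controls $\|H\|_1$ and $\|H\|_{q/2}$. By Young's inequality, $\fn_z(H)\le Ce^{-|z|}\|H\|_{\exp}$. Let $\Gamma(y)=c|y|^{\alpha-n}$ be the Riesz kernel on $\R^n$ with Fourier transform $|\eta|^{-\alpha}$, regarded as a function on $Y$. It belongs to $L^\varrho_{loc}$, and $\fn_z(\Gamma)\le C\la z\ra^{\alpha-n}$.

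We first define a kernel on a space of high dimension. Consider the strictly positive trigonometric polynomials $F$ on $\T$ with $\widehat F\ge0$ and $\widehat F(0)=1$. Some of them satisfy $\|F\|_*>1$, for instance the average of $1$ and a Fej\'er kernel of high degree. Among these we fix one of minimal degree $d$, and we put $\Theta=\|F\|_*>1$. For $l\ge1$, define $F_l$ by $\widehat{F_l}(k)=\widehat F(lk)$. Since $F_l(l\,\cdot)$ is an average of translates of $F$, the polynomial $F_l$ is strictly positive. By minimality, $\|F_l\|_*\le1$ for $l\ge2$. As $q'\le q$, Minkowski's inequality shows that $\|\cdot\|_*$ is multiplicative under tensor products. So $P:=F^{\otimes J}$ and $F_l^{\otimes J}$ satisfy
\begin{equation}\label{eq:tensor}
\|P\|_*=\Theta^J,\qquad\|F_l^{\otimes J}\|_*\le1\quad\text{for }l\ge2.
\end{equation}

Let $\Omega=\{\omega\in\Z^J:0<|\omega|_\infty\le d\}$. Choose $\nu\in\Z^J$ with $\nu\cdot\omega\ne0$ for all $\omega\in\Omega$, and let $D\geq1$ be a common multiple of these integers. Put
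\[
\Lambda=\{k\in D^{-1}\Z^J:\nu\cdot k\in\Z\}\supset\Z^J .
\]
For $r>0$ and $\omega\in\Omega$, we have $r\omega\in\Lambda$ if and only if $r\nu\cdot\omega\in\Z$. From now on, $Z$ is the quotient of $\R^J$ whose characters are $e^{ik\cdot\theta}$, $k\in\Lambda$, and $Y=\R^n\times Z$. Functions on $\T^J$ are identified with the functions on $Z$ whose spectrum lies in $\Z^J$. Let $K$ be the standard Gaussian density on $\R^n$, and let $K_r=r^nK(r\,\cdot)$. For each of the finitely many cosets $c\in\Lambda/\Z^J$ we define
\[
P_{r,c}(\theta)=\sum_{\omega\in\Omega,\ r\omega\in c}\widehat P(\omega)e^{ir\omega\cdot\theta},\qquad H_c(y,\theta)=\Theta^{-J}\sum_{r>0}r^{-\alpha}K_r(y)P_{r,c}(\theta).
\]
Only $r\in D^{-1}\Z$ contribute, so the series converges for $y\ne0$. For $R\ge1$, let $H_{c,R}$ be the same series with the additional factor $1-\chi(r/R)$. We put
\[
\delta=\Theta^{-J/2},\qquad G_\infty=\delta\Gamma+\sum_cH_c.
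\]

Next we define the operator on $\R^N$. Let $X=\R^n\times\T$, and fix $b\in\R^J$ with rationally independent components. For a function $\vp$ on $Y$, the formula
\[
\vp^\lambda(y,t)=\vp(y,\lambda y_1b+t\nu)
\]
defines a function on $X$. For $(\eta,\tau)\in(\R^n\times\R)\setminus\{0\}$ we write $r_\omega=\tau/(\nu\cdot\omega)$ and set
\begin{equation}\label{eq:mlambda}
\frac1{m_\lambda(\eta,\tau)}=\frac\delta{(|\eta|^2+\lambda^2\tau^2)^{s}}+\Theta^{-J}\sum_{\omega\in\Omega,\ r_\omega>0}\widehat P(\omega)\,r_\omega^{-\alpha}\exp\Bigl(-\frac12\Bigl|\frac\eta{r_\omega}-\lambda(b\cdot\omega)e_1\Bigr|^2\Bigr).
\end{equation}
The function $m_\lambda$ is positive, even and smooth on $\R^N\setminus\{0\}$, and homogeneous of degree $\alpha$. Hence it is the symbol of a smooth admissible $a$. Indeed, its inverse Fourier transform equals $-k_a$ away from the origin for some smooth even $a$. The difference between $m_\lambda$ and the symbol \eqref{eq:symbol} of this $a$ is an even polynomial which is homogeneous of degree $\alpha\in(0,2)$, so it vanishes.

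The kernel on $X$ whose Fourier transform is the restriction of $1/m_\lambda$ to $\R^n\times\Z$ is
\[
G_\lambda=\delta\Gamma+\sum_cH_c^\lambda+E_\lambda,
\]
where $E_\lambda$ comes from the first term in \eqref{eq:mlambda} with $\tau\ne0$. Writing this term as an integral of heat kernels, and using $N/\varrho'<\alpha$, we see that $e^{|y|/2}E_1\in L^\varrho(X)$. Since $E_\lambda(y,t)=\lambda^{n-\alpha}E_1(\lambda y,t)$, it follows that
\begin{equation}\label{eq:E}
\|E_\lambda\|_{\exp}\to0\qquad\text{as }\lambda\to\infty.
\end{equation}
The kernels $G_\lambda$ and $G_\infty$ are real, even and positive semidefinite.

\begin{Lemma}\label{lem:kernels}
Let $\kappa'=\alpha-N/\varrho'>0$ and $R\ge1$.
\begin{itemize}
\item[(i)] We have $\|H_c\|_{\exp}\le C_J$ and $\|H_{c,R}\|_{\exp}\le C_JR^{-\kappa'}$. The same bounds hold on $X$ for $H_c^\lambda$ and $H_{c,R}^\lambda$. For $c=0$ one can take $C_J=C^J$.
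\item[(ii)] We have $\sum_z\fn_z(H_0)\le CJ$ and $\|H_{0,R}*f\|_q\le CJR^{-\kappa}\|f\|_{q'}$.
\item[(iii)] For $c\ne0$ we have $\fn_z(H_c)\le CJ\Theta^{-J}\la z\ra^{\alpha-n}$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) Fix $\omega\in\Omega$, and let $g\le d$ be the greatest common divisor of its components. The set $\{r\in\R:r\omega\in c\}$ is empty or an arithmetic progression with step $1/g$. Two summations by parts give
\[
\Bigl|\sum_{r>0,\ r\omega\in c}\bigl(\chi(\tfrac r{2R})-\chi(\tfrac rR)\bigr)r^{-\alpha}K_r(y)e^{ir\omega\cdot\theta}\Bigr|\le\frac{CR^{N-\alpha}e^{-R^2|y|^2/4}}{(1+R\operatorname{dist}(g^{-1}\omega\cdot\theta,2\pi\Z))^2}.
\]
The angle $g^{-1}\omega\cdot\theta$ is uniformly distributed on $\T$ when $\theta$ runs through $Z$, and also when $\theta=\lambda y_1b+t\nu$ and $t$ runs through $\T$. In both cases the right side has norm $\|\cdot\|_{\exp}\le CR^{-\kappa'}$. We sum over $R,2R,4R,\dots$ and over the fewer than $(2d+1)^J$ elements of $\Omega$. The remaining part $H_c-H_{c,1}$ is a finite sum, and for $c=0$ it only involves $\frac1d\le r\le2$.

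(ii), (iii) Let $r=j/l$ in lowest terms. The set $\{\omega\in\Z^J:r\omega\in c\}$ is empty or a residue class modulo $l\Z^J$. The corresponding part of the Fourier series of $P$ is an average of the translates of $P$ by $\frac{2\pi}l\Z^J$, with unimodular coefficients. Hence
\begin{equation}\label{eq:Prc}
P_{r,0}(\theta)=F_l^{\otimes J}(j\theta)-1,\qquad|P_{r,c}(\theta)|\le F_l^{\otimes J}(j\theta)\quad\text{for }c\ne0.
\end{equation}
If $c\ne0$ and $P_{r,c}\ne0$, then $l\ge2$. Composition with the surjective homomorphism $\theta\mapsto j\theta$ from $Z$ to $\T^J$ preserves $\|\cdot\|_*$. So \eqref{eq:tensor} yields
\begin{equation}\label{eq:single}
\|P_{r,0}\|_*\le2\Theta^J,\qquad\|P_{r,c}\|_*\le1\quad\text{for }c\ne0.
\end{equation}

To sum over $r$ we use almost orthogonality. Let $W$ be the de la Vall\'ee Poussin kernel on $\T$ whose coefficients equal $1$ for $|k|\le d$ and decrease linearly to $0$ at $|k|=(J+1)d$. Then $\|W\|_1\le1+2/J$, so $\|W^{\otimes J}\|_1\le e^2$. Let $\Pi_r$ be the Fourier multiplier on $Z$ whose symbol at $k\in\Lambda$ is $\widehat{W^{\otimes J}}(k/r)$ if $k/r\in\Z^J\setminus\{0\}$, and $0$ otherwise. Its kernel is an average of translates of $W^{\otimes J}$, evaluated at $r\theta$, minus $1$. So $\Pi_r$ has norm at most $e^2+1$ on $L^1(Z)$. Each $k$ lies in the support of at most $(J+1)d$ of these symbols, so $\sum_r\|\Pi_rh\|_2^2\le CJ\|h\|_2^2$. Interpolation gives
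\[
\Bigl(\sum_r\|\Pi_rh\|_{q'}^q\Bigr)^{1/q}\le CJ^{1/q}\|h\|_{q'}.
\]
Since $\la P_{r,c}*h_1,h_2\ra=\la P_{r,c}*\Pi_rh_1,\Pi_rh_2\ra$ and $\sigma+\frac2q=1$, H\"older's inequality shows that
\begin{equation}\label{eq:orth}
\Bigl\|\sum_rt_rP_{r,c}\Bigr\|_*\le CJ^{2/q}\,\|(t_r)\|_{\ell^{1/\sigma}}\,\sup_r\|P_{r,c}\|_*
\end{equation}
for all coefficients $t_r$.

Let $k^0\in c$. If $P_{r,c}\ne0$, then $r\omega_i\in k_i^0+\Z$ for some $i\le J$ and some integer $\omega_i$ with $0<|\omega_i|\le d$. So each unit interval contains at most $CJ$ such values of $r$. Also $r^{-\alpha}K_r(y)\le C|y|^{\alpha-n}e^{-r^2|y|^2/4}$. Put $h_0(y)=|y|^{\alpha-n}(1+|y|^{-\sigma})$. Then \eqref{eq:single} and \eqref{eq:orth} give
\[
\|H_0(y,\cdot)\|_*\le CJh_0(y)e^{-|y|^2/(8d^2)},\qquad\|H_{0,R}(y,\cdot)\|_*\le CJh_0(y)e^{-R^2|y|^2/8},
\]
and $\|H_c(y,\cdot)\|_*\le CJ\Theta^{-J}h_0(y)$ for $c\ne0$. Since $\kappa>0$, we have $h_0\in L^{q/2}_{loc}(\R^n)$ and $\|h_0e^{-R^2|y|^2/8}\|_{q/2}\le CR^{-\kappa}$. Young's inequality in $y$ completes the proof.
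\end{proof}

We now describe the limit $\lambda\to\infty$, always along sequences. For $f_\lambda$ bounded in $L^1(X)$, we write $f_\lambda\rightharpoonup f$ if $\int_Xf_\lambda\vp^\lambda\to\int_Yf\vp$ for all $\vp\in C_0(Y)$. We say that $v_\lambda$ converges to $v$ \emph{strongly in $L^j$} if for all $z\in\Z^n$ and $\zeta>0$ there is $\vp\in C(Y)$ with
\[
\|v-\vp\|_{L^j(Y_z)}+\limsup_\lambda\|v_\lambda-\vp^\lambda\|_{L^j(X_z)}<\zeta.
\]
As $b\cdot k\ne0$ for $k\in\Lambda\setminus\{0\}$, the Riemann--Lebesgue lemma and trigonometric approximation give
\begin{equation}\label{eq:equi}
\int_{X_z}\vp^\lambda\to\int_{Y_z}\vp\qquad\text{for }\vp\in C(Y).
\end{equation}
Hence strong convergence in $L^q$ implies $\|v_\lambda\|_{L^q(X_z)}\to\|v\|_{L^q(Y_z)}$. For real functions it also implies $(v_\lambda)_+^p\rightharpoonup v_+^p$, if this sequence is bounded in $L^1$.

\begin{Lemma}\label{lem:two}
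Let $f_\lambda$ be bounded in $L^1(X)\cap L^{q'}(X)$. Along a subsequence, $f_\lambda\rightharpoonup f$ with $\|f\|_{L^{q'}(Y_z)}\le\liminf\|f_\lambda\|_{L^{q'}(X_z)}$ for all $z$. Moreover,
\[
\Gamma*f_\lambda\to\Gamma*f,\qquad H_c^\lambda*f_\lambda\to H_c*f,\qquad G_\lambda*f_\lambda\to G_\infty*f
\]
strongly in $L^q$. If the $f_\lambda$ are uniformly bounded, the convergence is strong in $L^\infty$.
\end{Lemma}

\begin{proof}
The first assertion follows from weak compactness of measures, H\"older's inequality and \eqref{eq:equi}. Let $H(y,\theta)=h(y)e^{ik\cdot\theta}$ with $h\in C_0(\R^n)$ and $k\in\Lambda$. Then $H^\lambda*f_\lambda=(h_\lambda(y)e^{ik\cdot\theta})^\lambda$, where
\[
h_\lambda(y)=\int_Xf_\lambda\,\bigl(h(y-\cdot)e^{-ik\cdot\theta}\bigr)^\lambda .
\]
The functions $h_\lambda$ are equicontinuous and converge pointwise. So $H^\lambda*f_\lambda\to H*f$ strongly in $L^\infty$. By Lemma~\ref{lem:kernels}(i) and \eqref{eq:E}, each kernel in the statement is a finite sum of such kernels plus a remainder which is arbitrarily small in $L^1\cap L^{q/2}$, uniformly for large $\lambda$. Young's inequality gives the claim.
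\end{proof}

In particular, $\limsup_\lambda\fn_z(H_0^\lambda)\le\fn_z(H_0)$. Since $\fn_z(H_0^\lambda)\le C_Je^{-|z|}$, we conclude that
\begin{equation}\label{eq:H0}
\sum_z\fn_z(H_0^\lambda+E_\lambda)\le CJ\qquad\text{for large }\lambda.
\end{equation}

Put $S=\frac14\int_{[0,1]^n}\int_{[0,1]^n}K(y-y')\,dy\,dy'$. Since $p>1$, H\"older's inequality provides $\gamma_0\in(0,1]$ such that $\|f\|_{q'}\le1$ and $\|f\|_{1,q'}\le B$ imply $\|f\|_{p,q'}^p\le B^{1-\gamma_0}$, for every $B\ge1$. We take $B=J^{2p/\gamma_0}$. For functions on $Y$ we define
\[
[f]=\max_{c\ne0}\|H_c*f\|_{\infty,q},\qquad\cC_\infty=\{f\ge0:\ \|f\|_{q'}\le1,\ \|f\|_{1,q'}\le B,\ [f]\le\eps\}.
\]
On $X$ we define $[f]$ and $\cC_\lambda$ in the same way, with $H_c^\lambda$ in place of $H_c$.

For $f\in\cC_\infty$ we write $G_\infty*f=v+w$ with $v=(\delta\Gamma+H_0)*f$. By \eqref{eq:range}, \eqref{eq:block} and Lemma~\ref{lem:kernels},
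\begin{align*}
\|v\|_{p,q}&\le C\bigl(\delta B+JB^{(1-\gamma_0)/p}\bigr)\le CJ^{-1}B^{1/p},\\
\|w\|_{p,q}&\le\|w\|_{1,q}^{1/p}\|w\|_{\infty,q}^{1/p'}\le C_J\eps^{1/p'}.
\end{align*}
By \eqref{eq:H0}, the same estimates hold on $X$, with $E_\lambda*f$ included in $v$. So for large $J$, small $\eps$, and $\lambda$ large or infinite,
\begin{equation}\label{eq:inv}
\|v\|_{p,q}+\|w\|_{p,q}\le SB^{1/p}\qquad\text{for }f\in\cC_\lambda.
\end{equation}

\begin{Lemma}\label{lem:contr}
If $J$ is large and $\eps$ is small, then $[\mu^{-p}(G_\infty*f)_+^p]\le\frac12[f]$ for all $f\in\cC_\infty$ and $\mu\ge S$.
\end{Lemma}

\begin{proof}
We have $w=\sum_{c\ne0}w_c$ with $w_c=H_c*f$. Write $(v+w)_+^p=v_+^p+pv_+^{p-1}w+h$. By Taylor's formula and \eqref{eq:inv}, $\|h\|_{\infty,q'}\le C_J[f]^{\min\{p,2\}}$. The functions $v_+^p$ and $v_+^{p-1}$ are defined on $\R^n\times\T^J$, while $w_c$ has its spectrum in $c$. Hence, for $c\ne0$,
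\[
H_c*(v+w)_+^p=p\,H_c*(v_+^{p-1}w_c)+H_c*h.
\]
By Lemma~\ref{lem:kernels}, the norm of this function in $L^q(Y_z)$ is at most
\[
CJ\Theta^{-J}[f]\sum_{z'}\la z-z'\ra^{\alpha-n}\|v\|_{L^q(Y_{z'})}^{p-1}+C_J[f]^{\min\{p,2\}}.
\]
By \eqref{eq:range} and \eqref{eq:inv}, the sum is at most $C\|v\|_{p,q}^{p-1}\le J^C$. The claim follows.
\end{proof}

\begin{Proposition}\label{prop:exist}
If $J$ is large, $\eps$ is small and $\lambda$ is large, then there are $f\in\cC_\lambda\setminus\{0\}$ and $\mu\in[S,SB^{1/p}]$ with $f=\mu^{-p}(G_\lambda*f)_+^p$.
\end{Proposition}

\begin{proof}
Let $\cQ(f)=\int_Xf\,(G_\lambda*f)$ and $\cC'_\lambda=\{f\in\cC_\lambda:\cQ(f)\ge S\}$. We first check that $\cC'_\lambda\ne\emptyset$. As $P$ is positive and positive semidefinite, there is a continuous $g\ge0$ on $\T^J$ with $\|g\|_{q'}<1$ and $\la g,P*g\ra\ge\Theta^J/2$. Let $\vp=1_{Y_0}\,g(\theta)$. Then $[\vp]=0$. All terms in $G_\infty$ are positive semidefinite, and the term with $r=1$ is $\Theta^{-J}K(y)(P(\theta)-1)$. Thus
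\[
\la\vp,G_\infty*\vp\ra\ge4S(\tfrac12-\Theta^{-J})>S.
\]
By Lemma~\ref{lem:two}, $\vp^\lambda\in\cC'_\lambda$ for large $\lambda$.

For $f\in\cC'_\lambda$ we put
\[
\mu(f)=\|(G_\lambda*f)_+\|_q,\qquad\cT f=\mu(f)^{-p}(G_\lambda*f)_+^p .
\]
Then $\|\cT f\|_{q'}=1$ and $\la\cT f,G_\lambda*f\ra=\mu(f)$. H\"older's inequality and the Cauchy--Schwarz inequality for $\cQ$ give
\begin{equation}\label{eq:mon}
S\le\cQ(f)\le\mu(f)\le\cQ(\cT f).
\end{equation}
By \eqref{eq:inv}, $\mu(f)\le SB^{1/p}$ and $\|\cT f\|_{1,q'}\le B$.

We claim that also $[\cT f]\le\eps$ if $\lambda$ is large. Otherwise, after translations, there are a coset $c\ne0$ and a sequence $f_\lambda\in\cC'_\lambda$ with $\|H_c^\lambda*\cT f_\lambda\|_{L^q(X_0)}>\eps$. By Lemma~\ref{lem:two} we may assume that $f_\lambda\rightharpoonup f\in\cC_\infty$ and $\mu(f_\lambda)\to\mu\ge S$. Then $\cT f_\lambda\rightharpoonup\mu^{-p}(G_\infty*f)_+^p$. A second application of Lemma~\ref{lem:two} gives $[\mu^{-p}(G_\infty*f)_+^p]\ge\eps$, contrary to Lemma~\ref{lem:contr}. So $\cT$ maps $\cC'_\lambda$ into itself.

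Now fix $\lambda$, and let $f_{j+1}=\cT f_j$ with $f_0\in\cC'_\lambda$. By \eqref{eq:mon}, $\cQ(f_j)$ and $\mu(f_j)$ have the same limit $\mu$. Pairing with $(G_\lambda*f_j)_+$, we get
\[
\|f_j+f_{j+1}\|_{q'}\ge1+\cQ(f_j)/\mu(f_j)\to2.
\]
By uniform convexity, $\|f_{j+1}-f_j\|_{q'}\to0$. For $j\ge1$ we have $1=\|f_j\|_{q'}^{q'}\le B\|f_j\|_{\infty,q'}^{q'-1}$. So suitable integer translates $g_j$ of $f_j$ have norms in $L^{q'}(X_0)$ bounded away from zero. A subsequence converges weakly in $L^{q'}(X)$ to some $f$. The kernels $G_\lambda$ and $H_c^\lambda$ belong to $C_0(X)$ up to arbitrarily small errors in $L^{q/2}$, so their convolutions with $g_j$ converge in $L^q_{loc}$. Hence $\cT g_j$, and with it $g_j$, converges to $\mu^{-p}(G_\lambda*f)_+^p$ in $L^{q'}_{loc}$. Thus $f$ has the required properties.
\end{proof}

It remains to prove that $G_\lambda*f$ is positive. The next lemma deals with the region where $\Gamma*f$ is small.

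\begin{Lemma}\label{lem:point}
On the product of $\R^n$ with any torus, let $u=(\delta\Gamma+H)*f$ with real $H$. Suppose that $0\le f\le S^{-p}|u|^p$, $\|f\|_{q'}\le1$ and $2+\|f\|_1+\|H\|_{\exp}\le A$. Then $u$ is continuous, and
\[
\|u\|_\infty\le A^C,\qquad|u-\delta\Gamma*f|\le A^C(\Gamma*f)^p,
\]
where $C$ does not depend on the torus.
\end{Lemma}

\begin{proof}
Let $k=|H|+\Gamma1_{\{|y|\le1\}}$ and $U=\la y\ra^{\alpha-n}*f$. Then $\|k\|_{\exp}\le CA$, $U\le A$ and $|u|\le k*f+CU$. In particular,
\[
f\le C(k*f)^p+\min\{f,CA^p\}.
\]
Suppose that $\|f\|_j\le A^C$ for some $j\ge q'$. If $j\ge\varrho'$, Young's inequality gives $\|u\|_\infty\le A^C$. Otherwise it gives $\|f\|_{\tilde j}\le A^C$ with $1/\tilde j=p/j-p/\varrho'$. Here $1/j-1/\tilde j\ge p(1/\varrho'-\sigma)>0$, so a fixed number of steps proves the first bound. Continuity follows, as $f\in L^1\cap L^\infty$.

We now have $f\le A^C|u|$. For $T\ge1$ let $k_T=k\,1_{\{k>T\la y\ra^{\alpha-n}\}}$. Then
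\[
|u|\le CTU+A^Ck_T*|u|,\qquad\int\la y\ra^nk_T\le CA^\varrho T^{1-\varrho}.
\]
Moreover, $U(y')\le C\la y-y'\ra^nU(y)$. So for $\zeta>0$ the finite number $M=\sup|u|/(U+\zeta)$ satisfies $M\le CT+A^CT^{1-\varrho}M$. We take for $T$ a large power of $A$ and let $\zeta\to0$. This gives $|u|\le A^CU$. Consequently $|H*f|\le A^C|H|*U^p\le A^CU^p$, and $U\le C\,\Gamma*f$.
\end{proof}

\begin{Proposition}\label{prop:pos}
Let $J$ be large and $\eps$ small. Suppose that $f\in\cC_\infty$, $\mu\ge S$, $u=G_\infty*f$ and $f=\mu^{-p}u_+^p$. Then $u\ge\frac\delta4\Gamma*f$.
\end{Proposition}

\begin{proof}
We may assume that $f\ne0$. Lemma~\ref{lem:contr} gives $[f]=0$, so $u=(\delta\Gamma+H_0)*f$. Thus Lemma~\ref{lem:point} applies with $A=C^J$. Hence $\|u\|_\infty\le C^J$, and there is $C_1$, independent of $J$, such that
\begin{equation}\label{eq:far}
u\ge\tfrac\delta2\Gamma*f\qquad\text{wherever }\Gamma*f\le C_1^{-J}.
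\end{equation}

For $1\le R\le\Theta^{J/3}$ we put $e_R=H_{0,R}*f$ and $u_R=u-e_R$. By \eqref{eq:Prc}, $u_R$ is the convolution of $f$ with
\[
\Bigl(\delta\Gamma-\Theta^{-J}\sum_r\chi(\tfrac rR)r^{-\alpha}K_r\Bigr)+\Theta^{-J}\sum_r\chi(\tfrac rR)r^{-\alpha}K_r(y)\,F_l^{\otimes J}(j\theta).
\]
Here $r=j/l$ runs through the reduced fractions with $l\le d$, since $F_l=1$ for $l>d$. There are at most $CR$ nonzero terms, and $r^{-\alpha}K_r\le C\Gamma$. So the bracket is at least $\frac\delta2\Gamma$, and
\begin{equation}\label{eq:head}
u_R\ge\tfrac\delta2\Gamma*f>0.
\end{equation}
Since the $F_l$ are strictly positive and $j\le2dR$, we also have $|\partial_{\theta_i}^ku_R|\le C_kR^ku_R$ for all $i$ and $k$. By the chain rule,
\begin{equation}\label{eq:smooth}
|\partial_{\theta_i}^k(u_R^p)|\le C_kR^ku_R^p,
\end{equation}
with $C_k$ independent of $J$.

Let $g_R=f-\mu^{-p}u_R^p$. By \eqref{eq:inv} and Lemma~\ref{lem:kernels}, the functions $u$ and $e_R$ are bounded by $J^C$ in $L^q$ and by $C^J$ in $L^\infty$. Hence
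\begin{equation}\label{eq:gR}
\|g_R\|_{q'}\le J^C\|e_R\|_q,\qquad\|g_R\|_\infty\le C^J.
\end{equation}
For $R\le R'\le\Theta^{J/3}$ we have
\begin{equation}\label{eq:split}
e_{R'}=H_{0,R'}*g_R+\mu^{-p}H_{0,R'}*u_R^p.
\end{equation}
Each frequency $r\omega$ in $H_{0,R'}$ has a component of modulus at least $r\ge R'$. We integrate by parts $k>N$ times in the corresponding variable. By \eqref{eq:smooth}, the last term in \eqref{eq:split} is then bounded, both in $L^q$ and in $L^\infty$, by
\begin{equation}\label{eq:last}
C_kC^JR^k(R')^{N-k}\le C_kC^J(R/R')^k,
\end{equation}
where $C$ does not depend on $k$.

Let $\ell$ be an integer and $R_i=\Theta^{J(1+i/\ell)/6}$ for $0\le i\le\ell$. By Lemma~\ref{lem:kernels}(ii) and \eqref{eq:gR}--\eqref{eq:last}, for large $J$,
\[
\|e_{R_{i+1}}\|_q\le\Theta^{-\kappa J/7}\|e_{R_i}\|_q+C_kC^J\Theta^{-kJ/(6\ell)}.
\]
Given $M>0$, we choose first $\ell$ and then $k$, independently of $J$. For large $J$ we obtain that $\|e_{R_{\ell-1}}\|_q\le e^{-MJ}$, and that the last term in the preceding inequality is at most $e^{-MJ}$. Since $q'<\varrho'<\infty$, interpolation in \eqref{eq:gR} bounds $g_{R_{\ell-1}}$ in $L^{\varrho'}$. Now \eqref{eq:split} and Lemma~\ref{lem:kernels}(i) yield
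\[
\|e_{R_\ell}\|_\infty\le C^Je^{-MJq'/\varrho'},
\]
with $C$ independent of $M$. We fix $M$ so large that this is at most $\frac\delta4C_1^{-J}$. Then \eqref{eq:head} gives the assertion where $\Gamma*f>C_1^{-J}$, and \eqref{eq:far} gives it elsewhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(ii) (completed)]
Fix $J$ and then $\eps$ so that all the preceding statements hold. For large $\lambda$, take $f_\lambda$ and $\mu_\lambda$ from Proposition~\ref{prop:exist}, and put $u_\lambda=G_\lambda*f_\lambda$. Lemma~\ref{lem:point} applies with $A=C_J$. So the $u_\lambda$ are continuous and uniformly bounded, and there is $c_J>0$ such that $u_\lambda>0$ wherever $\Gamma*f_\lambda\le c_J$.

Suppose that $u_\lambda(x_\lambda)\le0$ along a sequence $\lambda\to\infty$. Then $\Gamma*f_\lambda(x_\lambda)>c_J$. After translations we may assume that $x_\lambda\in X_0$, $f_\lambda\rightharpoonup f\in\cC_\infty$ and $\mu_\lambda\to\mu\ge S$. By Lemma~\ref{lem:two}, $u_\lambda\to u:=G_\infty*f$ and $\Gamma*f_\lambda\to\Gamma*f$ strongly in $L^\infty$. Hence $f=\mu^{-p}u_+^p$, and Proposition~\ref{prop:pos} shows that $u_\lambda(x_\lambda)\ge\frac\delta4c_J-o(1)$. This is a contradiction.

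We may therefore fix $\lambda$ with $u_\lambda>0$. The function $u=\mu_\lambda^{-p/(p-1)}u_\lambda$ satisfies $u=G_\lambda*u^p$ on $X$. Since $u^p\in L^1(X)\cap L^\infty(X)$, it tends to zero as $|y|\to\infty$. Regard $u$ as a function on $\R^N$, and let $\cL$ be the operator with symbol $m_\lambda$. For $\vp\in C_c^\infty(\R^N)$, the periodizations in $x_N$ satisfy $G_\lambda*(\cL\vp)_{per}=\vp_{per}$, as their Fourier transforms show. Since $G_\lambda$ is even, we get $\int_{\R^N}u\,\cL\vp=\int_{\R^N}u^p\vp$. So $u$ solves \eqref{eq:main}.
\end{proof}

We finally justify the statement on the sign of $a$ in Remark~\ref{rem:sign}. If $a\ge0$, then $\sqrt m$ is subadditive. By \eqref{eq:mlambda}, $m_\lambda\le C_J$ at the vectors $(\lambda b_ie_1,\nu_i)$, $i=1,2$. A fixed integer combination of these vectors is $(c\lambda e_1,0)$ with $c\ne0$, and there $m_\lambda=|c\lambda|^\alpha/\delta$. So $a$ changes sign for large $\lambda$.

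\section{Coordinatewise decreasing kernels}\label{sec:mono}

In this section $a$ satisfies the assumptions of Theorem~\ref{th:mono}, and we return to the notation of Section~\ref{sec:non}. Note that $k_a\ge0$, since $k_a$ tends to zero at infinity.

\begin{Lemma}\label{lem:monoG}
The function $G$ is positive and coordinatewise decreasing.
\end{Lemma}

\begin{proof}
On $\R$, the convolution of two nonnegative symmetric decreasing functions is symmetric decreasing. By Fubini's theorem, the class of nonnegative coordinatewise decreasing functions is therefore closed under convolution. Let $m_j$ be given by \eqref{eq:symbol} with $k_j=\min\{k_a,j\}$ in place of $k_a$. The inverse Fourier transform of $\exp(-tm_j-|\xi|^2/j)$ is a Gaussian convolved with $e^{-t\|k_j\|_1}\sum_it^ik_j^{*i}/i!$, so it belongs to this class. We let $j\to\infty$ and then integrate over $t>0$, in the sense of distributions. This shows that $G\ge0$ is coordinatewise decreasing. By continuity, $G$ is positive at a point whose coordinates are all nonzero. So it is positive near the origin, and by homogeneity everywhere.
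\end{proof}

Let $g\ge0$ be bounded, lower semicontinuous and compactly supported, and put $\Sigma=\{(x,t):0<t<g(x)\}$. For $(x,t)\in\Sigma$, consider the maximal open segment through $x$ in the direction $e_i$ on which $g>t$. We denote its endpoints by $x_i^\pm=x_i^\pm(x,t)\in\R^N$. The proof of the next lemma adapts the midpoint argument in \cite[Section~4]{OAI}.

\begin{Lemma}\label{lem:int}
The function $v=G*g$ satisfies
\[
\frac{N+\alpha}2\int gv\le\sum_{i=1}^ND_i,\qquad\text{where}\quad D_i=\int_\Sigma\frac{v(x_i^+)+v(x_i^-)}2\,dx\,dt.
\]
\end{Lemma}

\begin{proof}
Let $\rho_\eps$ be a Gaussian approximate identity and $G_\eps=G*\rho_\eps$. Define $v_\eps$ and $D_{i,\eps}$ with $G_\eps$ in place of $G$. Fix $i$, and let $c(x,t)$ be the $i$-th coordinate of the midpoint of the segment through $x$. We integrate by parts on each segment and then symmetrize. This gives
\begin{align*}
\int gv_\eps-D_{i,\eps}&=-\int_\Sigma(x_i-c(x,t))\,\partial_iv_\eps(x)\\
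&=-\frac12\int_\Sigma\int_\Sigma\bigl(x_i-y_i-c(x,t)+c(y,t')\bigr)\,\partial_iG_\eps(x-y).
\end{align*}
Consider two segments $I,I'$ parallel to $e_i$, with midpoint coordinates $c,c'$. As they slide along their lines, $\int_I\int_{I'}G_\eps(x-y)$ is a symmetric decreasing function of $c-c'$, because it is a convolution of three such functions. Thus $(c-c')\int_I\int_{I'}\partial_iG_\eps(x-y)\le0$. Dropping these terms and summing over $i$, we obtain
\[
N\int gv_\eps-\sum_iD_{i,\eps}\le-\frac12\int g\,\bigl((z\cdot\nabla G_\eps)*g\bigr).
\]
By homogeneity, $(z\cdot\nabla G_\eps)*g=(\alpha-N)v_\eps+v*\operatorname{div}(z\rho_\eps)$. This tends uniformly to $(\alpha-N)v$ as $\eps\to0$, since $v$ is bounded and uniformly continuous. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:mono} (completed)]
Let $u$ be a bounded solution and $0<\delta<1$. We apply Lemma~\ref{lem:int} to
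\[
g=\psi^{p'}f\,1_{B_1},\qquad\text{where }\psi(x)=\delta+1-|x|^2,
\]
and we put $A=\int_{B_1}\psi^{2p'}u^q$. We split the integral $v=G*g$ at the distance $r=\delta^{p'+1}$. Since $G>0$, Lemma~\ref{lem:mass} gives
\begin{equation}\label{eq:v}
v\le(1+C\delta)\psi^{p'}u+C_\delta\ \text{ on }\overline{B_1},\qquad v\ge(\psi^{p'}-C\delta)u-C_\delta\ \text{ on }B_{1-r}.
\end{equation}
Moreover, $0\le v\le Cu$ everywhere. As $\psi\le3\delta$ on $B_1\setminus B_{1-r}$ and $f(B_1)\le C$, it follows that
\begin{equation}\label{eq:lower}
\int gv\ge A-C\delta\int_{B_1}u^q-C_\delta.
\end{equation}

Next we estimate $D_i$. At an endpoint in $B_1$ we have $g=t$, and hence $\psi^{p'}u=t^{1/p}\psi$. Since $\psi$ is concave, the mean of its values at the two endpoints of a segment is at most its mean over the segment. So by \eqref{eq:v}, the endpoints in $B_1$ contribute at most
\[
(1+C\delta)\int_\Sigma t^{1/p}\psi(x)\,dx\,dt+C_\delta\int g\le(1+C\delta)\frac pqA+C_\delta.
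\]
A point $x\in\partial B_1$ is an endpoint only for levels $t\le\delta^{p'}f(x)$, and the segments have length at most $2$. So these endpoints contribute at most $C\delta\int_{\partial B_1}u^q$. Since $\frac{N+\alpha}2-\frac{Np}q=c_*$, Lemma~\ref{lem:int} and \eqref{eq:lower} yield
\[
c_*\int_{B_1}(1-|x|^2)^{2p'}u^q\le C\delta\Bigl(\int_{B_1}u^q+\int_{\partial B_1}u^q\Bigr)+C_\delta.
\]
We apply this to the translates $u(x_0+\cdot)$ and integrate over $x_0\in B_2$. The result is $\int_{B_1}u^q\le C\delta E(u)+C_\delta$. For small $\delta$ this implies \eqref{eq:goal}, and the theorem follows from Lemma~\ref{lem:red}.
\end{proof}

\end{document}
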